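\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{corC}{Corollary 3}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Mass equidistribution for Jacobi forms of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound shifted convolution sums of the coefficients of a Jacobi newform of prime index $q$ in terms of $L$-functions of its Shimura lift $f$. It follows that the mass of the newform equidistributes on the modular surface as $q\to\infty$, unless $L(1,\ad f)$ is abnormally small. It also follows that any subconvex bound for twisted symmetric square $L$-functions gives equidistribution of every newform with a power saving.
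\end{abstract}
\maketitle

\section{Introduction and statement of results}
This paper concerns the \textit{shifted convolution sums}
\[
\sum_{|D|\asymp q}\ \sum_{r\bmod 2q}C(D,r)\,C(D-4q\ell,r)
\]
formed from the Fourier coefficients of a Jacobi newform of large index $q$. For eigenforms of integral weight, Holowinsky \cite{Ho} bounded the analogous sums by a sieve, and the triple product formula relates them to central $L$-values. Neither tool applies here. The coefficients $C(D,r)$ belong to a form of half-integral weight and are not multiplicative, and the corresponding periods have no known Euler product. We show that the sums are nevertheless controlled by $L$-functions.

\subsection{Mass equidistribution}
Let $\Gamma=\SL_2(\Z)$, $X=\Gamma\backslash\mathbb H$ and $d\mu=y^{-2}dx\,dy$. Fix $k\geqslant1$ and let $q$ be a large prime. Let $\phi$ be a cuspidal Jacobi newform of weight $k+1$ and index $q$. By \cite{SZ} it corresponds to a normalized newform $f\in S_{2k}(\Gamma_0(q))$ of root number $-1$. The theta decomposition \cite[\S5]{EZ} identifies $\phi$ with a vector-valued form of weight $k+\frac12$, with components
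\[
h_r(z)=\sum_{\substack{D<0\\ D\equiv r^2\ (4q)}}C(D,r)\,e\Big(\frac{|D|z}{4q}\Big),\qquad r\bmod 2q .
\]
The mass of $\phi$, pushed forward to $X$, has the $\Gamma$-invariant density
\[
\rho(z)=y^{k+1/2}\sum_{r\bmod 2q}|h_r(z)|^2 .
\]
We scale $\phi$ so that the $C(D,r)$ are real and $\int_X\rho\,d\mu=1$. Mass equidistribution is the assertion that for each $\psi\in C_c^\infty(X)$,
\[
\mathcal D_\phi(\psi):=\int_X\psi\rho\,d\mu-\frac3\pi\int_X\psi\,d\mu\longrightarrow0\qquad\text{as }q\to\infty .
\]

In integral weight, mass equidistribution was proved by Holowinsky and Soundararajan \cite{HS} for large weight, and by Nelson \cite{Ne1} for large squarefree level. In both cases subconvexity implies a power saving. In half-integral weight, Lester and Radziwi\l\l\ \cite{LR} treated large weight under the Generalized Riemann Hypothesis; see also \cite{JLS} for Saito--Kurokawa lifts. They estimate the shifted sums in absolute value, so the saving is a power of a logarithm even under that hypothesis. We know of no earlier work in the literature on the index aspect.

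\subsection{Main results}
Put $a(D,r)=C(D,r)(|D|/q)^{1/4-k/2}$ and, for $\ell\geqslant1$,
\[
S_\ell(W)=\sum_{D<0}\ \sum_{r\bmod 2q}a(D,r)\,a(D-4q\ell,r)\,W(|D|/q).
\]
For fixed $\ell$ and $W$, Cauchy's inequality gives $S_\ell(W)\ll1$. Call $W$ \textit{$Z$-admissible} if it is smooth, supported in $[1/Z,Z]$, and $W^{(j)}\ll_jZ^j$ for all $j\geqslant0$. In \S3 we prove the following.

\begin{thmA}
There is $\delta>0$ such that for fixed $\psi\in C_c^\infty(X)$ and any $Z\geqslant2$,
\[
\mathcal D_\phi(\psi)\ll Z^{-\delta}+Z\sup|S_\ell(W)|,
\]
where the supremum is over $1\leqslant\ell\leqslant Z$ and $Z$-admissible $W$.
\end{thmA}

Write $\cL=L(1,\ad f)$. Let $\sigma$ run over the automorphic representations of $\mathrm{PGL}_2(\A)$ that are unramified at $q$ and are either cuspidal or of the form $\chi\boxplus\chi^{-1}$ with $\chi$ unitary. Let $\mathfrak c(\sigma)$ be the analytic conductor. Fix $B>0$ and suppose that $\Delta\in[1,q]$ satisfies
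\begin{equation}\label{Delta}
L(\tfrac12,\ad f\times\sigma)\ll\frac q\Delta\,\mathfrak c(\sigma)^B\qquad\text{for all such }\sigma .
\end{equation}
The convexity bound allows $\Delta=1$, so $\Delta$ measures the saving over convexity. Our main estimate is proved in \S4.

\begin{thmB}
There are $A,\delta>0$, depending only on $k$ and $B$, such that for $2\leqslant Z\leqslant q^{1/10}$, $1\leqslant\ell\leqslant Z$ and $Z$-admissible $W$,
\[
S_\ell(W)\ll Z^A(\log\log q)^2\,(1+\cL^{-1})\,\Delta^{-\delta}.
\]
\end{thmB}

Take $Z$ to be a small power of $\Delta$ in the two theorems. This gives the first assertion below.

\begin{corC}
For fixed $\psi\in C_c^\infty(X)$ and some $\delta>0$,
\[
\mathcal D_\phi(\psi)\ll(\log\log q)^2\,(1+\cL^{-1})\,\Delta^{-\delta}.
\]
In particular:

\textup{(i)} There is $\delta_1>0$ such that, unconditionally,
\[
\mathcal D_\phi(\psi)\ll(1+\cL^{-1})(\log q)^{-\delta_1}.
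\]

\textup{(ii)} Suppose that for some $\eta,B'>0$, newforms of weight $2k$ and prime level $q$ satisfy $L(\frac12,\ad f\otimes\chi)\ll q^{1/2-\eta}\mathfrak c(\chi)^{B'}$ for all unitary Hecke characters $\chi$. Then there is $\delta_2>0$ such that $\mathcal D_\phi(\psi)\ll q^{-\delta_2}$ for every $\phi$.
\end{corC}

For (i), weak subconvexity \cite{So1,ST} saves a fixed power of the logarithm of the conductor over convexity, uniformly in $f$ and $\sigma$. So \eqref{Delta} holds with $\Delta=(\log q)^c$ for some $c>0$. For (ii), Nelson \cite{Ne2} proved that the stated hypothesis implies a subconvex bound for twists of $\ad f$ by cusp forms on $\mathrm{PGL}_2$, with polynomial dependence on the twist. So \eqref{Delta} holds with $\Delta=q^c$. Finally $\cL\gg1/\log q$ by \cite{HL}.

\begin{note}
These results fall short of an unconditional theorem for every newform. Part (i) gives equidistribution when $\cL\geqslant(\log q)^{-\delta_1/2}$. By zero density estimates \cite{KM}, this excludes $O(q^\varepsilon)$ forms of index $q$. In integral weight the sieve handles the forms with small $\cL$, and we have no substitute for it. The hypothesis of (ii), which follows from the Lindel\"of hypothesis, is not proved here; see \cite{Mu,Mi} for work on that problem. The method does not apply to large weight.
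\end{note}

The proof of Theorem 2 starts from the Gross--Kohnen--Zagier formula, which writes each term of $S_\ell(W)$ as a sum of cycle integrals of $f$. The cycles for different $D$ together fill out a set of matrices of determinant one, and the genus characters combine into the theta multiplier. This expresses $S_\ell(W)$ through integrals $\int F\alpha\cdot U\beta$. Here $F$ is $f$ normalized in $L^2$, the functions $\alpha,\beta$ have half-integral weight and small level, and $U$ is an isometry acting at $q$. We then amplify $\beta$, in the manner of Michel and Venkatesh \cite{MV}. The idea of amplifying a half-integral weight factor against $F$ is due to Nelson \cite{Ne2}, who treated the Eulerian case where $\alpha$ is a unary theta function.

Below, exponents written $O(1)$ depend only on $k$, $B$ and the number of derivatives taken.

\section{Fourier coefficients of the forms $\phi$ and $f$}
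Let $\lambda(n)$ be the Hecke eigenvalues of $f$, normalized so that $|\lambda(n)|\leqslant\tau(n)$. A pair $(D,r)$ with $|D|<q^2$ is uniquely of the form $(D_0u^2,r_0u)$ with $D_0$ fundamental. The Hecke relations \cite{EZ,SZ} give
\begin{equation}\label{hecke}
a(D_0u^2,r_0u)=a(D_0,r_0)h(u),\qquad h(u)=\sum_{d\mid u}\frac{\mu(d)}{\sqrt d}\Big(\frac{D_0}d\Big)\lambda(u/d).
\end{equation}
We have $|h(u)|\leqslant\tau(u)^2$. For $p\neq q$ we have $h(p^2)=\lambda(p)h(p)-1$, so one of $|h(p)|$, $|h(p^2)|$ is at least $1/4$. The next lemma adapts an argument of Soundararajan \cite{So2}.

\begin{lemma}\label{mult}
Let $\nu$ be multiplicative, with $0\leqslant\nu(n)\leqslant\tau(n)^4$ and with $\max(\nu(p),\nu(p^2))\geqslant1/16$ for every $p$. Put $G(x)=\sum_{n\leqslant x}\nu(n)$. Then $G(x/y)\leqslant c_0y^{-1/4}G(x)$ for $y\geqslant1$, with $c_0$ absolute.
\end{lemma}
\begin{proof}
Fix $x$. The claim is trivial for $y>x$ and for bounded $y$. So take $y$ large and assume the claim for all $y'\geqslant2y$. For some $e\in\{1,2\}$, the set $\mathcal P$ of primes in $[\sqrt y/2,\sqrt y]$ with $\nu(p^e)\geqslant1/16$ has $|\mathcal P|\gg\sqrt y/\log y$. Let $j(n)$ count the $p\in\mathcal P$ with $p^e\mid n$. Put $J=c_1|\mathcal P|y^{-e/8}$ with $c_1$ a large constant, so that $1\leqslant J\leqslant|\mathcal P|/4$.

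Suppose $n\leqslant x/y$ and $j(n)\leqslant J$. Choose $2/e$ primes $p\in\mathcal P$ with $p^e\nmid n$ and raise their exponents in $n$ to $e$. This gives $n'\leqslant x$ with $\nu(n')\gg\nu(n)$. There are $\gg|\mathcal P|^{2/e}$ choices, and each $n'$ arises $O(J^{2/e})$ times. These $n$ therefore contribute $O(c_1^2y^{-1/4}G(x))$.

If $j(n)>J$, remove from $n$ the full power of each $p\in\mathcal P$ with $p^e\mid n$, and apply the inductive hypothesis to the cofactor. The contribution is at most
\[
c_0y^{-1/4}G(x)\sum_{j>J}\frac1{j!}\Big(\sum_{p\in\mathcal P}\sum_{i\geqslant e}\frac{\nu(p^i)}{p^{i/4}}\Big)^j .
\]
The inner double sum is $O(J/c_1)$, so the sum over $j$ is at most $1/2$ when $c_1$ is large. The claim follows for $c_0$ large.
\end{proof}

\begin{lemma}\label{mean}
Let $N(x)=\sum_{|D|\leqslant xq}\sum_ra(D,r)^2$. Then $N(x)\ll x$ for $x\geqslant1$, and $N(x)\ll x^{1/8}$ for $x\leqslant1$. For $H\geqslant1$ the mass of $\rho$ in the region $y>H$ is $O(H^{-1/8})$.
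\end{lemma}
\begin{proof}
By Parseval's identity, for any $H>0$,
\[
\int_H^\infty\!\!\int_0^1\rho\,d\mu=\sum_{D,r}a(D,r)^2\int_{H|D|/q}^\infty t^{k-3/2}e^{-\pi t}\,dt .
\]
For $H\leqslant1$ the strip covers $X$ at most $O(1/H)$ times \cite[Lemma 2.10]{Iw}. This gives the first bound. The second follows from $N(1)\ll1$, \eqref{hecke} and Lemma \ref{mult}, applied for each $(D_0,r_0)$ with $\nu=h^2$. (The values of $\nu$ at powers of $q$ play no role.) Partial summation in the displayed identity gives the last assertion.
\end{proof}

We turn to $f$. Its Petersson norm satisfies $\|f\|^2=c\,q\cL$ with $c$ depending only on $k$ \cite[\S2]{Ne1}. Let $F$ be the positive multiple of $y^kf$ that has mean square $1$ on $\Gamma_0(q)\backslash\mathbb H$. Up to a factor $\asymp1$ it equals
\begin{equation}\label{F}
\cL^{-1/2}\sum_{n\geqslant1}\frac{\lambda(n)}{\sqrt n}(ny)^ke(nz).
\end{equation}
By the Fricke involution, the average of $|F|^2$ over the fibre above $z\in X$ is
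\begin{equation}\label{rhof}
\rho_f(z)=\frac1{q+1}\Big(|F(z)|^2+\sum_{j\bmod q}\Big|F\Big(\frac{z+j}q\Big)\Big|^2\Big).
\end{equation}
Insert \eqref{F}, sum over $j$, and use Deligne's bound and $\cL\gg1/\log q$. This gives
\begin{equation}\label{rhofbound}
\rho_f(z)\ll q^\varepsilon e^{-y/q}\qquad(y\geqslant1/2).
\end{equation}
We also need a bound that loses no power of $\log q$. The standard zero-free region gives
\[
\cL\gg(\log\log q)^{-3}\exp\Big(\sum_{p\leqslant q}\frac{\lambda(p)^2-1}p\Big).
\]
This is \cite[Lemma 2]{HS}, whose proof applies in the level aspect; see \cite[\S5]{Ne1}. Combining it with Shiu's bound \cite{Shiu}, we get for all $x\geqslant1$
\begin{equation}\label{shiu}
\sum_{n\leqslant x}\lambda(n)^2\ll\cL\,x\,(\log\log q)^3\Big(\frac xq+\frac qx\Big)^\varepsilon .
\end{equation}

\section{Proof of Theorem 1}
We use the unfolding of \cite[\S3]{Ho}. Lemma \ref{mean} lets us avoid evaluating the zero shift.

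\subsection{Reduction to mean zero}
Let $\omega_H$ be a smooth cutoff on $X$, equal to $1$ for $y\leqslant H$ and to $0$ for $y\geqslant2H$. Subtract from $\psi$ the multiple of $\omega_H$ with the same integral, and call the result $\psi^*$. By Lemma \ref{mean},
\[
\mathcal D_\phi(\psi)=\int_X\psi^*\rho\,d\mu+O(H^{-1/8}).
\]
Write $\psi^*=\sum_\ell\psi_\ell(y)e(\ell x)$ and $\rho=\sum_\ell\rho_\ell(y)e(\ell x)$. Since $\psi^*$ has mean zero, its spectral expansion gives $\psi_0(y)\ll H^{O(1)}\sqrt y$. Integration by parts gives $\psi_\ell(y)\ll(|\ell|y)^{-2}$ for $\ell\neq0$.

\subsection{Extracting shifted convolution sums}
Fix a nonzero $w_0\in C_c^\infty(0,\infty)$ with $w_0\geqslant0$, and let $Y\geqslant1$. On the standard fundamental domain,
\[
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}w_0(Y\operatorname{Im}\gamma z)=cY+O(\sqrt{Yy})
\]
with $c>0$ \cite[Lemma 3.1a]{Ho}. The left side is also $O(Y)$. Integrate this identity against $\psi^*\rho$ and unfold. The terms $\ell=0$ and $|\ell|>Y^3$ are estimated by the bounds for $\psi_\ell$. We obtain
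\[
\int_X\psi^*\rho\,d\mu\ll H^{O(1)}Y^{-1/2}+Y^3\max_{1\leqslant\ell\leqslant Y^3}\ \max_{y\asymp1/Y}|\rho_\ell(y)| .
\]
Now $\rho_\ell(y)=S_\ell(w)$ with
\[
w(t)=y^{k+1/2}\big(t(t+4\ell)\big)^{k/2-1/4}e^{-\pi(t+2\ell)y}.
\]
Let $Y$ be a small power of $Z$, and cut $w$ off smoothly to $[1/Z,Z]$. The result is $Y^{O(1)}$ times a $Z$-admissible function. By Cauchy's inequality and Lemma \ref{mean}, the cutoff costs $O(Y^{O(1)}Z^{-1/16})$. Taking $H$ to be a small power of $Y$ proves Theorem 1.

\section{Proof of Theorem 2}
Throughout, $D'=D-4q\ell$ and $|D|\leqslant Zq$, so that $|D'|\leqslant5Zq$. Write $D=D_0u^2$ and $D'=D_1v^2$ with $D_0,D_1$ fundamental, and put $\chi_i=(D_i/\cdot)$. Note that $q\nmid\ell uv$.

Let $V\geqslant1$ be a parameter. By \eqref{hecke} and Lemma \ref{mean}, the discriminants for which the $2\ell$-part of $u$ exceeds $V$ contribute to $N(5Z)$ at most
\[
\sum_{s\mid(2\ell)^\infty,\ s>V}\tau(s)^4N(5Z/s^2)\ll Z^2V^{-1/8}.
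\]
So, at a cost $O(Z^2V^{-1/16})$, we may restrict $S_\ell(W)$ to those $D$ for which the $2\ell$-part of $DD'$ is at most $64\ell^2V^4$. Let $S^{(n)}$ be the part of $S_\ell(W)$ where it equals $n$. We shall prove
\begin{equation}\label{goal}
S^{(n)}\ll(ZV)^{O(1)}(\log\log q)^2(1+\cL^{-1})\Delta^{-\delta}\qquad(n\leqslant64\ell^2V^4).
\end{equation}
Theorem 2 follows on summing over $n$ and taking $V$ to be a small power of $\Delta$.

\subsection{Cycle integrals}
Let $Q=[A,B,C]$ be an integral form of positive discriminant with $q\mid A$. Let $\hat Q$ be its positive multiple of discriminant $1$. Put
\[
I(Q)=\int f(z)\hat Q(z,1)^{k-1}dz .
\]
The integral is over the geodesic joining the roots of $Q$, modulo the stabilizer of $Q$ in $\Gamma_0(q)$, oriented so that $dz/\hat Q(z,1)>0$. Put $b(D,r)=a(D,r)(|D|/q)^{1/4}$.

Our scaling gives $\|\phi\|^2=cq^{-1/2}$ by \cite[Theorem 5.3]{EZ}. The theorem of \cite[\S II.4]{GKZ} then says that for $D_0$ fundamental and any pair $(E,s)$,
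\begin{equation}\label{gkz}
b(D_0,r_0)b(E,s)=\frac{c_k}{q^{3/2}\cL}\sum_Q\chi_{D_0}(Q)I(Q).
\end{equation}
Here $c_k$ depends only on $k$. The sum is over $\Gamma_0(q)$-classes of forms of discriminant $D_0E$ with $q\mid A$ and $B\equiv r_0s\pmod{2q}$, and $\chi_{D_0}$ is the genus character, of modulus at most $1$. If $q\nmid D_0E$, then $\chi_{D_0}(Q)=\chi_0(m)$ for any value $m$ of $Q$ prime to $D_0$, and it is $0$ if there is no such value.

\begin{lemma}\label{qdivides}
The sum of $|I(Q)|$ over the $\Gamma_0(q)$-classes of forms with $q\mid A$ and discriminant $q^2j$ is $O(q^{1+\varepsilon}j^{O(1)})$.
\end{lemma}
\begin{proof}
Such a form has $q\mid B$, and either $q\mid C$ or $q^2\mid A$. The Fricke involution preserves $|I|$ and takes the second kind to the first. A form of the first kind is $q$ times a form of discriminant $j$. So the sum is $\ll q\sqrt\cL\int\rho_f^{1/2}\,ds$, the integral being over the geodesics of discriminant $j$ on $X$. Now apply \eqref{rhofbound}, which also covers the infinite geodesics that occur for square $j$.
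\end{proof}

By \eqref{hecke}, \eqref{gkz} and this lemma, the terms with $q\mid D$ contribute $O(Z^{O(1)}q^{-1/3})$ to $S^{(n)}$.

Now let $q\nmid D$. We extend \eqref{gkz} to the pair $D,D'$, neither of which need be fundamental. Put $\Lambda(m)=\sqrt m\,\lambda(m)$ and $\Lambda_0=\Lambda*\mu\chi_0*\mu\chi_1$. Using $\Lambda(s)\Lambda(t)=\sum_{d\mid(s,t)}d\Lambda(st/d^2)$ and $\Lambda=\Lambda_0*\chi_0*\chi_1$, expand
\begin{equation}\label{me}
(\Lambda*\mu\chi_0)(u)\,(\Lambda*\mu\chi_1)(v)=\sum_{e\mid uv}\Big(\prod_pm_p\Big)\Lambda_0(uv/e).
\end{equation}
The factor $m_p$ depends only on $\operatorname{ord}_pe$ and on $D,D'$ as elements of $\Z_p$. It satisfies $|m_p|\leqslant p^{O(\operatorname{ord}_puv)}$, and
\begin{equation}\label{mp}
m_p=\chi_1(p)^{\operatorname{ord}_pe}\ \text{ if }p\nmid v,\qquad m_p=\chi_0(p)^{\operatorname{ord}_pe}\ \text{ if }p\nmid u .
\end{equation}

Let $\mathcal Q(D)$ be the set of forms of discriminant $DD'$ with $q\mid A$ and $B\equiv D\pmod{2q}$. For $Q\in\mathcal Q(D)$ of content $e$, put $\omega_p(Q)=0$ if $\operatorname{ord}_pe>\operatorname{ord}_puv$. Otherwise put
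\[
\omega_p(Q)=(D,t_p)_p\,m_p,
\]
where $(\cdot,\cdot)_p$ is the Hilbert symbol and $t_p\in Q(\Z_p^2)$ has least valuation. By genus theory the symbol does not depend on the choice of $t_p$. By Hilbert reciprocity, $\prod_p(D,t_p)_p=\chi_{D_0}(Q/e)$ when $e\mid uv$.

\begin{proposition}\label{cycle}
For every discriminant $D<0$ in our range with $q\nmid D$,
\[
\sum_{r\bmod2q}b(D,r)b(D',r)=\frac{2c_k}{q^{3/2}\cL}\sum_{Q\in\mathcal Q(D)/\Gamma_0(q)}I(Q)\prod_p\omega_p(Q).
\]
This includes the case $(D/q)=-1$, where the left side is empty.
\end{proposition}
\begin{proof}
Suppose $(D/q)=1$. There are two values $\pm r$, and they contribute equally. Write $r\equiv r_0u\equiv r_1v\pmod{2q}$. Let $J(w)$ be the sum of $\chi_{D_0}(Q)I(Q)$ over classes of primitive forms of discriminant $D_0D_1w^2$ with $q\mid A$ and $B\equiv r_0r_1w\pmod{2q}$. Sort the forms in \eqref{gkz} by content and use \eqref{hecke}. This gives
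\[
b(D_0,r_0)b(D_1,r_1)(\Lambda*\mu\chi_1)(w)=c_kq^{-3/2}\cL^{-1}(J*\chi_0)(w).
\]
Hence $b(D_0,r_0)b(D_1,r_1)\Lambda_0(w)=c_kq^{-3/2}\cL^{-1}J(w)$, and \eqref{me} gives the result.

Suppose $(D/q)=-1$. The involution $Q(x,y)\mapsto-Q(y,-qx)/q$ preserves $\mathcal Q(D)$ and the content. It multiplies $I(Q)$ by the root number of $f$, which is $-1$. It multiplies $\chi_{D_0}(Q/e)$ by $\chi_0(-q)=1$. So the right side vanishes.
\end{proof}

\subsection{Construction of a metaplectic kernel}
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $x(g)=c$ if $c\neq0$, and $x(g)=d$ otherwise. Let $\widetilde G_v$ be the double cover of $\SL_2(\Q_v)$ given by Kubota's cocycle
\[
\big(x(gh)/x(g),\,x(gh)/x(h)\big)_v .
\]
For odd $p$, the group $K_p=\SL_2(\Z_p)$ lifts by $g\mapsto(g,s_p(g))$, where $s_p(g)=(c,d)_p$ if $0<|c|_p<1$ and $s_p(g)=1$ otherwise. The group $\SL_2(\Q)$ lifts to the adelic cover $\widetilde G(\A)$ by $\gamma\mapsto\prod_v(\gamma,1)$. See \cite[\S2]{Ge}. Other matrices $g$ are identified with $(g,1)$. A function on a cover is \textit{genuine} if it is odd under the kernel $\{\pm1\}$.

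Give $\mathcal X=\SL_2(\Q)\backslash\widetilde G(\A)$ its invariant probability measure. Let $\hgt(g)$ be the height of the image of $g$ in $X$, and let $R$ denote right translation. We regard $F$ as a non-genuine unit vector in $L^2(\mathcal X)$.

\begin{lemma}\label{class}
The function $\Theta_v(g,\epsilon)=\epsilon\,(c,2+\tr g)_v$, defined for $c\neq0$, extends to a locally constant class function on the part of $\widetilde G_v$ where $\tr g\neq\pm2$. For rational $\gamma$ we have $\prod_v\Theta_v(\gamma)=1$.
\end{lemma}
\begin{proof}
Conjugation by upper triangular matrices preserves $\epsilon$ and the square class of $c$. When $abc\neq0$, conjugation by the Weyl element replaces $c$ by $-b$ and multiplies $\epsilon$ by $(a,-bc)_v$. Invariance therefore amounts to $(-bc,a(2+\tr g))_v=1$. This holds because $a(2+\tr g)=(a+1)^2+bc$. The Bruhat decomposition and continuity give the first claim. The second is Hilbert reciprocity.
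\end{proof}

To $D$ and $Q=[A,B,C]\in\mathcal Q(D)$ attach the matrix
\begin{equation}\label{gamma}
\gamma=\frac1{2q\ell}\begin{pmatrix}t-B&-2C\\2A&t+B\end{pmatrix}\in\SL_2(\Q),\qquad t=\frac{D+D'}2 .
\end{equation}
We recover the data from
\[
D=q\ell(\tr\gamma+2),\qquad D'=q\ell(\tr\gamma-2),\qquad Q=q\ell\,[c,d-a,-b].
\]
These formulas make sense over each $\Q_v$. We now choose genuine functions $k_v=\Theta_v\kappa_v$ so that $\prod_p\kappa_p(\gamma)$ is the weight in Proposition \ref{cycle}.

\smallskip
\textit{Primes $p\nmid2\ell q$.} Let $k_p=\mathbf 1_p$, the genuine function supported over $K_p$ and equal to $1$ on its lift. We claim that on $K_p$
\begin{equation}\label{good}
\kappa_p(\gamma)=(q\ell,D)_p\,\omega_p(Q).
\end{equation}
Both sides are invariant under $K_p$-conjugation, so we may assume that $A$ has the least valuation $j$ among $A,B,C$. Then $\kappa_p(\gamma)=s_p(\gamma)(q\ell A,q\ell D)_p$. For $j=0$ this is \eqref{good}. For $j>0$ we have $\gamma\equiv\pm1\pmod p$. If $\gamma\equiv1$, then $D\equiv4q\ell$, and both sides equal $1$ by \eqref{mp}. If $\gamma\equiv-1$, then $D'\equiv-4q\ell$ and $s_p(\gamma)=(A,-1)_p$. Both sides then equal $(q\ell A,D)_p\,(-q\ell/p)^j$.

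\smallskip
\textit{The prime $q$.} For odd $p$ put $\varpi_p=\operatorname{diag}(p,p^{-1})$. Let $\mathbf t_p$ be the genuine bi-$K_p$-invariant function supported over $K_p\varpi_pK_p$ with $\mathbf t_p(\varpi_p)=1$. It gives the Hecke operator $T(p^2)$. Write $n^-(x)=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$. Let $k_q$ be the restriction of $\mathbf t_q$ to
\[
K_q\varpi_qK_0(q)=\bigsqcup_{x\bmod q}K_q\varpi_qn^-(qx)=\{a,c\in\Z_q,\ b,d\in q^{-1}\Z_q\}\smallsetminus K_q .
\]
For $D\in\Z_q^\times$, membership in this set says that $Q$ is $q$-integral with $q\mid A$ and $B\equiv D\pmod q$. In that case $qd\equiv D/\ell\pmod q$ and
\[
\gamma=\begin{pmatrix}1&b/d\\0&1\end{pmatrix}\begin{pmatrix}1/qd&0\\0&qd\end{pmatrix}\varpi_q\,n^-(c/d).
\]
The cocycle gives $k_q(\gamma)=(c/d,d)_q(q,qd)_q$, while $\Theta_q(\gamma)=(c,d)_q$. Hence
\begin{equation}\label{atq}
\kappa_q(\gamma)=\Big(\frac{-D\ell}q\Big)=\Big(\frac{-\ell}q\Big)(q\ell,D)_q\,\omega_q(Q)\qquad(q\nmid D).
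\end{equation}

\smallskip
\textit{Primes $p\mid2\ell$.} Define $\kappa_p$ by \eqref{good} on the set where $Q$ and $D$ are $p$-integral, $\operatorname{ord}_pDD'=\operatorname{ord}_pn$, and $D\equiv0,1\pmod4$ if $p=2$. Put $\kappa_p=0$ elsewhere.

\smallskip
\textit{The real place.} Fix $\eta\in C_c^\infty(\mathbb R)$ with $\eta\geqslant0$ and $\eta(1)>0$. Put $W_1(t)=W(t)(t(t+4\ell))^{-1/4}$ and
\[
\kappa_\infty(\gamma)=W_1(-D/q)\,\hat Q(i,1)^k\,\eta(|\hat Q(i,1)|).
\]

\smallskip
Choose an integer $M$ with the same prime factors as $2\ell$, divisible by a large fixed power of $2\ell n$, and with $ZV\leqslant M\ll(ZV)^{O(1)}$. Let $K(M)$ be the principal congruence subgroup of $\prod_pK_p$, lifted to the cover. Then $\prod_{p\mid M}k_p$ is bounded by $M^{O(1)}$, is supported where $M\gamma$ is integral, and is bi-invariant under $K(M)$. For the last point, conjugate so that $A$ has least valuation; then multiplication by $K(M)$ does not change the square classes of $c$, $D$ and $D'$. Likewise $k_\infty$ is supported on matrices with entries $M^{O(1)}$, and its derivatives are $M^{O(1)}$.

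Define a kernel that is unramified at $q$ by
\[
\cK(g,g')=\sum_{\gamma\in\SL_2(\Q)}\Big(\mathbf 1_q\prod_{v\neq q}k_v\Big)(g^{-1}\gamma g').
\]
For odd $p$ put
\[
U_p=p^{-1/2}\sum_{x\bmod p}R\big(n^-(px)\varpi_p^{-1}\big).
\]

\begin{proposition}\label{trace}
We have $S^{(n)}\ll\cL^{-1/2}|\mathcal T|+M^{O(1)}q^{-1/3}$, where
\[
\mathcal T=\int_{\mathcal X}F(g)\,\big(U_q\cK(g,\cdot)\big)(g)\,dg .
\]
\end{proposition}
\begin{proof}
By the coset decomposition of the support of $k_q$ and by Lemma \ref{class},
\[
\sqrt q\,\mathcal T=\int_{\mathcal X}F(g)\sum_\gamma\prod_v\kappa_v(g^{-1}\gamma g)\,dg .
\]
The finite $\kappa_p$ are invariant under conjugation by $K_p$, or by $K_0(q)$ when $p=q$. So this is an average over $\Gamma_0(q)\backslash\mathbb H$, which we unfold along $\Gamma_0(q)$-conjugacy classes. The class of \eqref{gamma} gives $W_1(|D|/q)\prod_p\kappa_p(\gamma)$ times
\[
\int_{\Gamma_0(q)_Q\backslash\mathbb H}f(z)\hat Q(z,1)^k\,\eta\big(|\hat Q(z,1)|/y\big)\,d\mu=c_\eta I(Q),\qquad c_\eta>0 .
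\]
To check this equality, move $\hat Q(z,1)$ to $z$, use polar coordinates, and apply Cauchy's theorem to each ray. Taking account of the volume and of the normalization of $F$, we find
\[
\Big|\sum_DW_1(|D|/q)\sum_QI(Q)\prod_p\kappa_p(\gamma)\Big|\asymp q^{3/2}\cL^{1/2}|\mathcal T| .
\]
Only those $D$ that occur in $S^{(n)}$ contribute. For $q\nmid D$, equations \eqref{good} and \eqref{atq} and Hilbert reciprocity give $\prod_p\kappa_p(\gamma)=(-\ell/q)\prod_p\omega_p(Q)$. So Proposition \ref{cycle} applies to these terms. The terms with $q\mid D$ are estimated by Lemma \ref{qdivides}.
\end{proof}

\subsection{Amplification}
Let $\cH$ be the space of genuine functions in $L^2(\mathcal X)$, and let $\cH_M$ be its $K(M)$-invariant part. The next lemma supplies the square-root cancellation at $q$.

\begin{lemma}\label{isom}
For odd $p$, the operator $U_p$ is an isometry on the $K_p$-invariant vectors of $\cH$. Let $\alpha\in\cH_M$, and let $h$ be a finite product of elements $h_p\in K_p\varpi_p^{j_p}K_p$ at distinct primes $p\nmid M$, with each $j_p\geqslant1$. Then $|\langle R(h)\alpha,\alpha\rangle|\leqslant\|\alpha\|^2\prod p^{-1/2}$.
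\end{lemma}
\begin{proof}
We have $\|U_p\beta\|^2=\sum_{x\bmod p}\langle R(n^-(x/p))\beta,\beta\rangle$. For a unit $x$,
\[
n^-(x/p)=\begin{pmatrix}1&p/x\\0&1\end{pmatrix}\begin{pmatrix}1/x&0\\0&x\end{pmatrix}\begin{pmatrix}0&-p\\1/p&0\end{pmatrix}\begin{pmatrix}1&p/x\\0&1\end{pmatrix},
\]
and the cocycle of this product is $(p,x)_p$. So the terms with $x\neq0$ are proportional to the Legendre symbol of $x$, and they cancel.

For the second claim, $R(\varpi_p^{j-1})\alpha$ is fixed by $n^-(p\Z_p)$. Therefore
\[
\langle R(\varpi_p^{-j})\alpha,\alpha\rangle=p^{-1/2}\langle U_p\alpha,R(\varpi_p^{j-1})\alpha\rangle .
\]
The same argument applies at several primes at once.
\end{proof}

Let $T_p$ be convolution with $p^{-1}\mathbf t_p$, multiplied by a root of unity so as to be self-adjoint. For $P\geqslant M$, an \textit{amplifier of length $P$} is an operator
\[
\cA=\sum_{\substack{P<p\leqslant2P\\p\neq q}}\pm A_p,\qquad A_p\in\{T_p,\ T_p^2-1-p^{-1}\}.
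\]
The kernel of $A_p$ is $O(p^{-j})$ on $K_p\varpi_p^jK_p$ for $j=1,2$. It vanishes elsewhere, in particular on $K_p$.

\begin{lemma}\label{amp}
Let $\beta\in\cH_M$ be smooth, and let $\xi\in\cH$ be $K_p$-invariant for all $p\nmid Mq$. For $P\geqslant M$ and an $L^2$-Sobolev norm $\mathcal S$ of fixed order,
\[
\langle\xi,U_q\beta\rangle\ll M^{O(1)}P^{-1+\varepsilon}\,\mathcal S(\beta)\max_\cA\|\cA\xi\| .
\]
\end{lemma}
\begin{proof}
Let $\xi'\in\cH_M$ be the image of $\xi$ under the adjoint of $U_q|_{\cH_M}$. This adjoint is a contraction and commutes with $\cA$, so $\|\cA\xi'\|\leqslant\|\cA\xi\|$.

Consider the part of $\cH_M$ with weight and spectral parameter at most $T$; see \cite{Ge} for its decomposition. The discrete part is spanned by $(MT)^{O(1)}$ joint eigenfunctions of the $T_p$. The continuous part consists of $M^{O(1)}$ families of Eisenstein series. On each family $T_p$ acts by $2\operatorname{Re}(\zeta_pp^{it})$, with $|\zeta_p|=1$ and $t\ll T$. So this part of $\cH_M$ is an orthogonal sum of $(MT)^{O(1)}\log P$ invariant subspaces, on each of which every $T_p$ in question is within $1/100$ of a real scalar $\lambda_p$.

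Fix one such subspace. Choose $A_p=T_p$ if $|\lambda_p|\geqslant1/2$, and $A_p=T_p^2-1-p^{-1}$ otherwise. With suitable signs, $\cA\gg P/\log P$ on the subspace. The projection of $\xi'$ to it therefore has norm $\ll P^{-1}(\log P)\|\cA\xi\|$. Sum over the subspaces and over dyadic $T$, using the smoothness of $\beta$.
\end{proof}

Next we separate the variables in $\cK$. Counting the $\gamma$ that move $g$ by a matrix of size $M^{O(1)}$ gives
\[
\|\cK(g,\cdot)\|\ll M^{O(1)}\hgt(g)^{1/2}.
\]
The same bound holds after invariant differentiation in either variable. Take a smooth partition of unity in $g$ into the regions $\hgt(g)\asymp Y$, with $Y=1,2,4,\dots$. For large $Y$, such a region of $\mathcal X/K(M)$ has $M^{O(1)}$ components. Each has Iwasawa coordinates $(x,\log(y/Y),\theta)$, with $x$ of period $M$. Expand $\cK$ in a Fourier series in these coordinates. For bounded $Y$ do the same in $M^{O(1)}$ coordinate charts. We obtain
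\begin{equation}\label{sep}
\mathcal T=\sum_Y\sum_j\mathcal T_{Y,j},\qquad\mathcal T_{Y,j}=\langle F\alpha_{Y,j},U_q\beta_{Y,j}\rangle,
\end{equation}
where $j$ runs over $M^{O(1)}$ copies of $\Z^3$ and $\alpha_{Y,j},\beta_{Y,j}\in\cH_M$. The function $\alpha_{Y,j}$ is supported at height $\asymp Y$ and is bounded by $1$, and its derivatives are $(MY(2+|j|))^{O(1)}$. For every fixed $r$,
\begin{equation}\label{beta}
\mathcal S(\beta_{Y,j})\ll M^{O(1)}Y^{1/2}(1+|j|)^{-r}.
\end{equation}
The operator $y\partial_x$ is a bounded combination of invariant derivatives. So \eqref{beta} holds with an extra factor $Y^{-r}$ unless $\alpha_{Y,j}$ is independent of $x$.

We bound $\mathcal T_{Y,j}$ in two ways. The first is useful for small $Y$ and the second for large $Y$.

\subsection{Treating small $Y$ by $L$-functions}
Let $\varphi(h)$ be the normalized matrix coefficient of $F$ on $\mathrm{PGL}_2(\A)$.

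\begin{lemma}\label{que}
Let $\Psi$ be a smooth non-genuine function on $\mathcal X$, of level $N$ prime to $q$ and supported at height at most $H$. Let $h\in\prod_{p\mid N}\SL_2(\Q_p)$ with $Nh$ integral. For a fixed $r$,
\[
\int_{\mathcal X}R(h)F\cdot\overline F\,\Psi=\varphi(h)\int_{\mathcal X}\Psi+O\big((NH)^{O(1)}\|\Psi\|_{C^r}\cL^{-1}\Delta^{-1/2}\big).
\]
\end{lemma}
\begin{proof}
Extend $\Psi$ by zero to the other components of the adelic quotient of $\mathrm{GL}_2$, average over the centre, and expand spectrally. The constant function gives the main term. Other characters contribute nothing, since $f$ is Steinberg at $q$ and so is not dihedral.

Let $\xi$ be a factorizable unit vector, spherical at $q$, in a representation $\sigma$ as in \eqref{Delta}. Apply Ichino's formula \cite{Ic}, or its Rankin--Selberg counterpart \cite[\S\S3.4, 4.4]{MV} when $\sigma$ is Eisenstein. It gives
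\[
\Big|\int R(h)F\cdot\overline F\,\xi\Big|^2\ll\frac{|L(\frac12,\ad f\times\sigma)|}{\cL^2}\,(N\mathfrak c(\sigma))^{O(1)}\prod_{v\mid Nq\infty}|I_v| .
\]
Here $I_v$ is the local integral of the three matrix coefficients, and we have used the standard polynomial bounds for the $L$-values that involve $\sigma$ alone. At $q$ we have $I_q\ll1/q$ by \cite[\S4]{Ne1}. At the other places $f$ is tempered. The usual decay bounds for matrix coefficients \cite[\S2.5]{MV} therefore bound $\prod_{v\mid N\infty}|I_v|$ by a power of $N$ times a Sobolev norm of $\xi$. Insert \eqref{Delta} and sum over the spectrum, using Weyl's law and the smoothness of $\Psi$.
\end{proof}

Let $\alpha=\alpha_{Y,j}$ and expand
\[
\|\cA(F\alpha)\|^2=\sum_{p,p'}\pm\langle A_pA_{p'}(F\alpha),F\alpha\rangle .
\]
Apply Lemma \ref{que} to each translate $h$ that occurs, with $\Psi=R(h)\alpha\cdot\overline\alpha$. The main term is $\varphi(h)\langle R(h)\alpha,\alpha\rangle$. The double coset of $\varpi_p^i$ has volume $\asymp p^{2i}$, and on it $\varphi\ll p^{-i}$ for $i\leqslant4$ by Deligne's bound. The kernel of $A_p^2$ is also $O(p^{-i})$ there, as one sees by taking absolute values and computing in the Hecke algebra of $\SL_2$. So each term $p=p'$ contributes $O(1)$. By Lemma \ref{isom}, each term $p\neq p'$ contributes $O(1/P)$. Hence
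\[
\|\cA(F\alpha)\|^2\ll P+\big(MYP(2+|j|)\big)^{O(1)}\cL^{-1}\Delta^{-1/2}.
\]
Take $P$ to be $M$ times a small power of $\Delta$. By Lemma \ref{amp} and \eqref{beta}, for some $\delta'>0$,
\begin{equation}\label{bulk}
\sum_j|\mathcal T_{Y,j}|\ll(MY)^{O(1)}(1+\cL^{-1/2})\Delta^{-\delta'}.
\end{equation}

\subsection{Treating large $Y$ by Fourier expansion}
We claim that
\begin{equation}\label{cusp}
\sum_j|\mathcal T_{Y,j}|\ll M^{O(1)}(\log\log q)^{3/2}\,Y^{-1/12}.
\end{equation}
Put $\xi=F\alpha_{Y,j}$. By \eqref{F}, \eqref{rhof}, Parseval's identity and \eqref{shiu},
\begin{equation}\label{xinorm}
\|\xi\|^2\ll Y^{-1+\varepsilon}(\log\log q)^3 .
\end{equation}
(For $Y>q$ use $\cL^{-1}\ll\log q\ll Y^\varepsilon$.) Since $U_q$ is an isometry, $|\mathcal T_{Y,j}|\leqslant\|\xi\|\,\|\beta_{Y,j}\|$. This suffices if $Y\ll M^5$, or if $\alpha_{Y,j}$ depends on $x$.

In the remaining case take $P=Y^{1/5}$. All translates of $\xi$ occurring in $\cA\xi$ are then supported at height greater than $1$, so we may compute on the cusps. Shimura's formula for $T(p^2)$ \cite[Theorem 1.7]{Sh} reads there
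\[
T_p=V_p+V_p^*+O(p^{-1/2})
\]
in operator norm. The operator $V_p$ is the isometry induced by $z\mapsto p^2z$, up to a permutation of the cusps and roots of unity. The product $V_pV_p^*$ projects onto the Fourier frequencies divisible by $p^2$. For $p'\neq p$, the operator $V_p$ commutes with $V_{p'}$ and $V_{p'}^*$. The error term is the Gauss sum coming from the $p-1$ unipotent cosets.

It follows that, with $i=1$ or $2$ according to the choice of $A_p$,
\[
A_p\xi=V_p^i\xi+O\big(\|V_p^*\xi\|+p^{-1/2}\|\xi\|\big).
\]
For $p\neq p'$ we have $|\langle V_p^i\xi,V_{p'}^{i'}\xi\rangle|\leqslant\|V_p^*\xi\|\,\|V_{p'}^*\xi\|$. Hence
\[
\|\cA\xi\|\ll P^{1/2}\|\xi\|+\sum_p\|V_p^*\xi\| .
\]
Since $\alpha_{Y,j}$ is independent of $x$, the norm $\|V_p^*\xi\|$ involves only the terms of \eqref{F} with $p^2\mid n$. For $p\nmid m$ we have $|\lambda(p^im)|\leqslant(i+1)|\lambda(m)|$. So the proof of \eqref{xinorm} gives
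\[
\|V_p^*\xi\|^2\ll p^{-2}Y^{-1+\varepsilon}(\log\log q)^3 .
\]
Therefore $\|\cA\xi\|\ll P^{1/2}Y^{-1/2+\varepsilon}(\log\log q)^{3/2}$. Lemma \ref{amp} and \eqref{beta} now give \eqref{cusp}.

In \eqref{sep}, use \eqref{bulk} for $Y$ up to a small power of $\Delta$, and \eqref{cusp} for larger $Y$. For some $\delta>0$ we get
\[
\mathcal T\ll M^{O(1)}(\log\log q)^{3/2}(1+\cL^{-1/2})\Delta^{-\delta}.
\]
By Proposition \ref{trace} this gives \eqref{goal}, and Theorem 2 is proved.

\end{document}
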